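\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ql}{Q_{\mathrm{lin}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\bi}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title[Superlinear lower bounds for maximally recoverable codes]{Superlinear lower bounds for maximally recoverable codes: two local groups and nonlinear codes}
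\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gopi, Guruswami and Yekhanin \cite{GGY20} proved the first superlinear lower bound on the field size of maximally recoverable codes with locality. Their bound applies only to linear codes, and it is not superlinear when there are two local groups. They asked whether fields of linear size suffice for two groups, and whether their bound holds for nonlinear codes. We answer both questions. (i) A maximally recoverable code of length $n$ with two groups, $a\ge1$ local parities per group and $h\ge 3$ global parities needs an alphabet of size $\Omega_{a,h}(n^{4/3})$, whether or not it is linear. Our exponent tends to $2$ as $a$ and $h$ grow. (ii) The bound of \cite{GGY20} holds for all codes. We also construct linear codes with two groups and $h\in\{3,4\}$ over fields of size $O(n^2)$ for every $a$, and show that this order is optimal when $a$ is a fixed fraction of the group size. Our argument for linear codes resembles Jin's analysis of pairs of repair groups via binary constant weight codes, in the converse direction.
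\end{abstract}

\maketitle

\section{Introduction}
A storage system usually loses few symbols at a time, and it should be able to repair them without reading a whole codeword. For this purpose the $n=gr$ coordinates of a code are divided into $g$ \emph{local groups} of size $r$. Each group has $a$ local parities, which repair any $a$ erasures inside it. A further $h$ global parities protect against heavier losses. The best that such a code can do is to correct $a$ erasures in every group together with $h$ more in arbitrary positions. A code that does so is called \emph{maximally recoverable} (MR), or partial MDS \cite{BHH13,GHJY14}. The precise definition is in Section \ref{subsec:mr}. Note that $r$ denotes the group size, so the locality is $r-a$.

MR codes exist over all sufficiently large fields. The main problem about them is how small the alphabet can be; see the recent survey \cite{BG26}. We use the following notation.

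\begin{defn}
Let $Q(g,r,h,a)$ be the least $q\ge2$ for which there is an MR code with parameters $(g,r,h,a)$ over an alphabet of size $q$. Let $\Ql(g,r,h,a)$ be the least prime power $q$ for which there is such a code that is linear over $\F_q$.
\end{defn}

Clearly $Q\le\Ql$. Reed--Solomon codes need only a field of size about $n$, and one would like to know when $O(n)$ suffices for MR codes. The case $g=2$ is the first in which different groups interact. It is also the layout of the code deployed in \cite{Azure}.

\subsection{Known results}
Fields of size $O(n)$ suffice when $h\le 2$ \cite{BHH13,GGY20}. For general parameters one has $\Ql\le O(\max\{g,r\})^{\min\{h,r-a\}}$ by \cite{CMST22,GG22}. Hu and Yekhanin \cite{HY16} found better codes for $a=1$ and few groups. In particular, they obtained fields of size $O(n^2)$ for $a=1$, $g=2$ and $h\in\{3,4\}$. Dhar and Gopi \cite{DG23} extended the method to all $a$. For two groups their field size is $O(n)^{a+\lfloor h/2\rfloor}$.

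In the other direction, Gopi, Guruswami and Yekhanin proved the following.

\begin{lemma}[\cite{GGY20}]\label{lem:GGY}
For fixed $a\ge1$ and $h\ge2$, and for $g\ge2$,
\begin{equation}\label{eq:GGY}
\Ql(g,r,h,a)=\Omega_{a,h}(n\,r^{\alpha}),\qquad\text{where}\quad
\alpha=\frac{\min\{a,\;h-2\lceil h/g\rceil\}}{\lceil h/g\rceil}.
\end{equation}
\end{lemma}

For $h\ge3$ the exponent $\alpha$ is positive unless $g=2$ or $(g,h)=(3,4)$. The open problems of \cite{GGY20} include the following two.
\begin{itemize}
\item[(A)] Do fields of size $O(n)$ suffice when $g=2$, as they do when $h=2$?
\item[(B)] Does \eqref{eq:GGY} extend to nonlinear codes?
\end{itemize}
We know of no earlier superlinear lower bound for two groups or for nonlinear codes.

\subsection{Our result and comparison}
The answer to (A) is no, and the answer to (B) is yes. Throughout the paper we put
\[t=\min\{a+1,\;h-1\}.\]

\begin{theorem}\label{thm:main}
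Let $g\ge2$, $a\ge1$ and $n=gr$.
\begin{itemize}
\item[{\rm (i)}] {\rm (see Corollary \ref{cor:main})} For fixed $a$ and $h\ge3$,
\[Q(g,r,h,a)=\Omega_{a,h}\bigl(n\,r^{(t-1)/(t+1)}\bigr).\]
In particular $Q(2,r,h,a)=\Omega_{a,h}(n^{2t/(t+1)})$, and this exponent is at least $4/3$.
\item[{\rm (ii)}] {\rm (see Theorem \ref{thm:nonlinear})} The bound \eqref{eq:GGY} holds with $Q$ in place of $\Ql$.
\item[{\rm (iii)}] {\rm (see Theorem \ref{thm:linear})} If $h\ge3$ and $r\ge a+h$, then $q=\Ql(g,r,h,a)$ satisfies
\[q^{h-2}\ge\binom{r-a-1}{h-2}\binom{a+h-1}{h-2},\qquad
q^{h-1}\ge\binom{r-a-1}{h-2}\binom{r-a-1+t}{t}.\]
In particular $\Ql(2,r,h,a)=\Omega_{a,h}(n^{2-1/(h-1)})$ for fixed $a\ge h-2$.
\item[{\rm (iv)}] {\rm (see Corollary \ref{cor:tight})} If $h\in\{3,4\}$ and $r\ge a+h$, then an explicit construction gives $\Ql(2,r,h,a)=O(n^2)$ with an absolute constant. If also $\varepsilon r\le a\le(1-\varepsilon)r$ for a fixed $\varepsilon>0$, then $\Ql(2,r,h,a)=\Theta_\varepsilon(n^2)$.
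\end{itemize}
\end{theorem}

Part (i) covers both of the cases that Lemma \ref{lem:GGY} misses. Hence, for fixed $a$ and $h$ and growing $r$, alphabets of size $O(n)$ suffice if and only if $h\le2$. For large $a$, part (iv) lowers the exponents $3$ and $4$ of the constructions cited above to $2$. We do not determine the exact exponent for two groups when $a$ is fixed. For $h=3$, for example, we place $\Ql$ between the orders $n^{3/2}$ and $n^2$. Our bounds are not superlinear when $r$ is bounded.

A related analysis appears in Jin's construction \cite{Jin19} of optimal locally recoverable codes of distance $5$ and $6$. There each group carries one local check and a Vandermonde block, and different groups may share evaluation points. Once the local check is eliminated, every pair of positions in a group yields a direction in the space of global syndromes, and different pairs of evaluation points yield different directions. The decisive erasure patterns involve only two groups. Designing the code thus becomes a problem of packing the small subsets of the groups, which Jin solves with binary constant weight codes.

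In our setting a similar packing condition is an obstruction. In any linear MR code, the subsets of a group that yield a given point or a given hyperplane of the syndrome space form a constant weight code of distance at least $2h$. So each group occupies many points and many hyperplanes. No point of one group may lie on a hyperplane of another, and over a small field there is no room for even two groups. A nonlinear code has no syndromes. We replace the subspace attached to a subset by a real vector, obtained by averaging the indicator function of the code. The inner products that we need are then determined by the sizes of the intersections of the subsets.

Several ingredients are borrowed. The count of distinct points also appears in \cite{GGY20}, and the proof of (ii) is an operator version of the second moment argument given there. The use of positivity to bound nonlinear codes goes back to Delsarte \cite{Del73}. The eigenvalue estimates in (iii) follow Haemers \cite{Hae95}. The construction in (iv) reuses evaluation points as in \cite{Jin19}, and its last case uses the technique for two global parities from \cite{BPSY16,GGY20}.

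\subsection{Organization}
Section 2 collects the facts that we need about MR codes, constant weight codes and projective spaces. Section 3 proves the lower bounds, first for arbitrary codes and then for linear ones. Section 4 gives the construction.

\section{Preliminaries}

\subsection{Maximally recoverable codes}\label{subsec:mr}
Let $\Sigma$ be an alphabet of size $q\ge2$. Partition $[n]=\{1,\dots,n\}$ into groups $B_1,\dots,B_g$ of size $r$. We always assume that
\begin{equation}\label{eq:standing}
g\ge2,\qquad 1\le a<r,\qquad 1\le h\le(g-1)(r-a).
\end{equation}
The last inequality says that the dimension $n-ga-h$ is at least the locality $r-a$. For fixed $a$ and $h$ it excludes only finitely many pairs $(g,r)$.

The \emph{excess} of a set $S\subseteq[n]$ is
\[\nu(S)=\sum_{i=1}^g\max\{0,\;|S\cap B_i|-a\}.\]
For $\bu,\bv\in\Sigma^n$ we write $\bu\sim_S\bv$ if $\bu$ and $\bv$ agree outside $S$. For a code $C\subseteq\Sigma^n$, let $C_i\subseteq\Sigma^{B_i}$ be its projection onto $B_i$.

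\begin{defn}\label{def:mr}
A code $C\subseteq\Sigma^n$ is an \emph{MR code with parameters $(g,r,h,a)$} if
\begin{itemize}
\item[(M1)] $|C|=q^{n-ga-h}$;
\item[(M2)] every $C_i$ has minimum distance at least $a+1$;
\item[(M3)] whenever $\nu(S)\le h$ and $\bc,\bc'\in C$ satisfy $\bc\sim_S\bc'$, we have $\bc=\bc'$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:local}
Let $C$ be an MR code and let $J\subseteq B_i$ have size $a$. Then deleting the coordinates in $J$ is a bijection from $C_i$ onto $\Sigma^{B_i\setminus J}$.
\end{lemma}
\begin{proof}
The map is injective by (M2). By \eqref{eq:standing} there is a set $S$ of size $ga+h$ with $S\cap B_i=J$ and $|S\cap B_j|\ge a$ for all $j$. Its excess is $h$. By (M1) and (M3), deleting $S$ is a bijection from $C$ onto $\Sigma^{[n]\setminus S}$. Since $B_i\setminus J\subseteq[n]\setminus S$, the map in the statement is onto.
\end{proof}

\begin{rmk}\label{rmk:H}
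Suppose that $C$ is an MR code that is linear over $\F_q$. By Lemma \ref{lem:local}, each $C_i$ is an $[r,r-a,a+1]$ code, and $C$ has codimension $h$ in $C_1\times\cdots\times C_g$. So $C$ has a parity-check matrix
\begin{equation}\label{eq:H}
H=\left(\begin{array}{c|c|c}
A_1&\cdots&0\\ \hline
\vdots&\ddots&\vdots\\ \hline
0&\cdots&A_g\\ \hline
D_1&\cdots&D_g
\end{array}\right),
\qquad A_i\in\F_q^{a\times r},\quad D_i\in\F_q^{h\times r},
\end{equation}
in which any $a$ columns of each $A_i$ are independent. Conversely, such a matrix defines an MR code if every set of $ga+h$ columns with at least $a$ in each group is independent. Indeed, every set of excess at most $h$ is contained in one of these. Thus for linear codes Definition \ref{def:mr} is the usual one.
\end{rmk}

\subsection{Constant weight codes}\label{subsec:cw}
We identify a binary word with its support. A family of $w$-subsets is then a binary constant weight code of distance at least $2h$ if and only if $|S\setminus S'|\ge h$ for all distinct members $S,S'$.

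We shall use a family that meets every such code at most once. Let $h\ge2$. Fix $J_i\subseteq B_i$ of size $a+1-t$, and put
\begin{equation}\label{eq:family}
\cS_i=\{J_i\cup X:\;X\subseteq B_i\setminus J_i,\ |X|=t\},\qquad
M=|\cS_i|=\binom{r-a-1+t}{t}.
\end{equation}
The members of $\cS_i$ have size $a+1$ and excess $1$. Any two distinct members satisfy
\begin{equation}\label{eq:close}
|S\setminus S'|\le t\le h-1,\qquad \nu(S\cap S')=0,\qquad \nu(S\cup S')\le t+1.
\end{equation}
Since $r-a-1+t\ge r-a\ge r/(a+1)$, we have $M=\Omega_{a,h}(r^t)$.

\subsection{Points and hyperplanes}
Let $h\ge3$. The \emph{points} and \emph{hyperplanes} of $\F_q^h$ are its subspaces of dimension $1$ and $h-1$. Let $R$ be their real incidence matrix, with rows indexed by the points. We write $|\bw|$ for the Euclidean length of a real vector $\bw$. The next lemma is standard (see \cite{Hae95}), and we include its short proof.

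\begin{lemma}\label{lem:PG}
{\rm (i)} If the entries of $\bw$ sum to zero, then $|R\bw|^2=q^{h-2}|\bw|^2$.

{\rm (ii)} If no point of a set $\cP$ lies on a hyperplane of a set $\cH$, then $|\cP|\,|\cH|\le q^h$.
\end{lemma}
\begin{proof}
Put $v=(q^h-1)/(q-1)$ and $k=(q^{h-1}-1)/(q-1)$. The matrix $R$ is $v\times v$, and all its row and column sums equal $k$. Two distinct hyperplanes share $k-q^{h-2}$ points. So $R^TR$ is the sum of $q^{h-2}I$ and a multiple of the all-one matrix. This gives (i).

For (ii), put $x=\sqrt{|\cP||\cH|}$ and $\sigma=q^{(h-2)/2}$. We may assume $x>0$. Write the indicator vectors of $\cP$ and $\cH$ as $\frac{|\cP|}v\bi+\bw'$ and $\frac{|\cH|}v\bi+\bw$. The number of incidences is $kx^2/v+\bw'^TR\bw$, and it is zero. By (i) and the Cauchy--Schwarz inequality,
\[\frac{kx^2}{v}\le\sigma|\bw'||\bw|
=\sigma x\sqrt{\Bigl(1-\frac{|\cP|}v\Bigr)\Bigl(1-\frac{|\cH|}v\Bigr)}
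\le\sigma x\Bigl(1-\frac xv\Bigr).\]
Hence $x\le\sigma v/(k+\sigma)\le\sigma q$, because $v=qk+1$.
\end{proof}

\section{Lower bounds}

\subsection{Vectors attached to erasure patterns}
Let $C$ be any MR code with parameters $(g,r,h,a)$, and put $V=C_1\times\cdots\times C_g$. Then $C\subseteq V$, and $|C|/|V|=q^{-h}$ by Lemma \ref{lem:local}. The same lemma shows that every class of the relation $\sim_S$ on $V$ has exactly $q^{\nu(S)}$ elements.

We give the real functions on $V$ the inner product
\[\langle\phi,\psi\rangle=\frac1{|V|}\sum_{\bu\in V}\phi(\bu)\psi(\bu),\]
with norm $\|\cdot\|$. Let $E_S$ be the operator that averages a function over each class of $\sim_S$. It is the orthogonal projection onto the functions that are constant on these classes. In particular $E_S$ fixes the constants, and $E_TE_S=E_T$ when $S\subseteq T$. For a nonlinear code we do not assume that all these operators commute. The following special case is enough.

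\begin{lemma}\label{lem:commute}
Suppose that, for every $i$, either one of $S,T$ is disjoint from $B_i$, or $|S\cap T\cap B_i|\ge a$. Then $E_SE_T=E_TE_S=E_{S\cup T}$.
\end{lemma}
\begin{proof}
Each operator is a tensor product of operators on the factors $C_i$, so it suffices to check one factor. If $S$ or $T$ misses $B_i$, its operator on $C_i$ is the identity. Otherwise choose $J\subseteq S\cap T\cap B_i$ of size $a$, and identify $C_i$ with $\Sigma^{B_i\setminus J}$ by Lemma \ref{lem:local}. The two operators now average over the coordinates of this product space that lie in $S$ and in $T$, respectively. Their product, in either order, averages over the coordinates that lie in $S\cup T$.
\end{proof}

Let $F$ be the function equal to $q^h$ on $C$ and to $0$ on $V\setminus C$. Its mean is $1$. Put
\[f=F-1,\qquad f_S=E_Sf.\]
The vector $f_S$ takes the place of the space of syndromes of the pattern $S$. All our bounds for nonlinear codes rest on the next lemma.

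\begin{lemma}\label{lem:gram}
{\rm (i)} If $\nu(S\cup T)\le h$, then
\[\langle f_S,f_T\rangle+1=\langle E_SF,E_TF\rangle=q^{\,h-\nu(S)-\nu(T)+\nu(S\cap T)}.\]
{\rm (ii)} If $\nu(S)\ge h$, then $f_S=0$.
\end{lemma}
\begin{proof}
The first equality in (i) holds because $E_SF$ and $E_TF$ have mean $1$. For the second, note that
\[(E_SF)(\bu)=q^{h-\nu(S)}\,|\{\bc\in C:\;\bc\sim_S\bu\}|.\]
So $\langle E_SF,E_TF\rangle$ is $q^{2h-\nu(S)-\nu(T)}/|V|$ times the number of triples $(\bc,\bu,\bc')\in C\times V\times C$ with $\bc\sim_S\bu\sim_T\bc'$. In such a triple $\bc\sim_{S\cup T}\bc'$, so $\bc=\bc'$ by (M3). The remaining condition is $\bu\sim_{S\cap T}\bc$. Hence there are $|C|\,q^{\nu(S\cap T)}$ triples, and (i) follows from $|C|/|V|=q^{-h}$.

If $\nu(S)\ge h$, then $S$ contains a set $S'$ of excess exactly $h$. Part (i) gives $\|f_{S'}\|^2=0$. Therefore $f_S=E_Sf_{S'}=0$.
\end{proof}

\subsection{Two groups}
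The following proof uses erasures in $B_1$ and $B_2$ only. It divides the excess $h$ between them as unevenly as possible, with $1$ in $B_1$ and $h-1$ in $B_2$.

\begin{theorem}\label{thm:two}
Let $h\ge3$ and $r\ge a+h$. Every $q$-ary MR code with parameters $(g,r,h,a)$, linear or not, satisfies
\[2q^{t+1}\ge\binom{r-a-1+t}{t}\binom{r-a-h+t+1}{t}.\]
\end{theorem}
\begin{proof}
Note that $2\le t\le h-1$. Fix $Z\subseteq B_2$ of size $a+h-t-1$. Then $|Z|\ge a$ and $\nu(Z)=h-t-1$. Define
\[\cS=\{Z\cup S_1:\;S_1\in\cS_1\},\qquad
\cT=\{Z\cup Y:\;Y\subseteq B_2\setminus Z,\ |Y|=t\}.\]
The family $\cS$ has $M$ members, each of excess $h-t$. The family $\cT$ has $L=\binom{r-a-h+t+1}{t}$ members, each of excess $h-1$. Put
\[x=q^{t+1}-1,\qquad y=q^t-1,\qquad z=q^{t-1}-1.\]
For $S\in\cS$ and $T\in\cT$, Lemma \ref{lem:gram}(i) gives
\[\|f_Z\|^2=x,\qquad \langle f_Z,f_S\rangle=\|f_S\|^2=y,\qquad \langle f_Z,f_T\rangle=\|f_T\|^2=q-1.\]
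The remaining inner products fall into three cases.

{\it Case (i)} $S,S'\in\cS$ are distinct. By \eqref{eq:close}, $\nu(S\cup S')\le h$ and $\nu(S\cap S')=h-t-1$. Hence $\langle f_S,f_{S'}\rangle=z$.

{\it Case (ii)} $S\in\cS$ and $T\in\cT$. Here $\nu(S\cup T)=h$ and $S\cap T=Z$. The exponent in Lemma \ref{lem:gram}(i) is $h-(h-t)-(h-1)+(h-t-1)=0$. Hence $\langle f_S,f_T\rangle=0$.

{\it Case (iii)} $T,T'\in\cT$ are distinct. Both lie in $B_2$ and contain $Z$, so Lemma \ref{lem:commute} gives $\langle f_T,f_{T'}\rangle=\langle f,f_{T\cup T'}\rangle$. This is zero by Lemma \ref{lem:gram}(ii), since $\nu(T\cup T')\ge h$.

Let $\phi=\sum_{S\in\cS}f_S$. Then $\langle f_Z,\phi\rangle=My$ and $\|\phi\|^2=M(Mz+y-z)$. The vector $\phi$ and the $L$ vectors $f_T$ are pairwise orthogonal. Bessel's inequality for $f_Z$ therefore reads
\[x\ge\frac{My^2}{Mz+y-z}+L(q-1).\]
We have $y^2-xz=q^{t-1}(q-1)^2\ge0$ and $y-z=q^{t-1}(q-1)$. Consequently
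\[L(q-1)\le\frac{x(y-z)-M(y^2-xz)}{Mz+y-z}\le\frac{x\,q^{t-1}(q-1)}{Mz}.\]
Since $t\ge2$, we have $q^{t-1}\le2z$. Thus $ML\le2x\le 2q^{t+1}$.
\end{proof}

\subsection{Any number of groups}
The proof of Lemma \ref{lem:GGY} in \cite{GGY20} chooses a random linear functional on the syndrome space. Our substitute is a system of projections, which commute because they act on different groups.

\begin{lemma}\label{lem:many}
Let $\cF_1,\dots,\cF_m$ be nonempty families of subsets of $[n]$, such that no group meets members of two different families. Suppose that all members of $\cF_j$ have the same excess $s_j$, that $s_1+\cdots+s_m\ge h$, and that $\nu(S\cup S')\le h$ for all $j$ and all $S,S'\in\cF_j$. Put
\[\Delta_j=\frac1{|\cF_j|^2}\sum_{S,S'\in\cF_j}\bigl(q^{\nu(S\cap S')}-1\bigr).\]
Then $\Delta_1+\cdots+\Delta_m\ge1-q^{-h}\ge\frac12$.
\end{lemma}
\begin{proof}
Let $K_j=|\cF_j|^{-1}\sum_{S\in\cF_j}E_S$, and let $P_j$ be the orthogonal projection onto the range of $K_j$. Since $K_j$ is self-adjoint, $P_j$ is a polynomial in $K_j$ with zero constant term.

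By Lemma \ref{lem:commute} the operators $K_j$ commute, and $K_1\cdots K_mf$ is an average of vectors $f_{S_1\cup\cdots\cup S_m}$ with $S_j\in\cF_j$. Each such union has excess at least $h$, so $K_1\cdots K_mf=0$ by Lemma \ref{lem:gram}(ii). It follows that the $P_j$ commute and that $P_1\cdots P_mf=0$. Diagonalizing the $P_j$ simultaneously shows that $\sum_j(I-P_j)-(I-P_1\cdots P_m)$ is positive semidefinite. Therefore
\begin{equation}\label{eq:union}
q^h-1=\|f\|^2\le\sum_{j=1}^m\|f-P_jf\|^2.
\end{equation}

By Lemma \ref{lem:gram}(i),
\[\|F\|^2=q^h,\qquad\langle F,K_jF\rangle=q^{h-s_j},\qquad\|K_jF\|^2=q^{h-2s_j}(1+\Delta_j).\]
Since $\langle F,K_jF\rangle=\langle P_jF,K_jF\rangle$, the Cauchy--Schwarz inequality gives $\|P_jF\|^2\ge q^h/(1+\Delta_j)$. The operator $K_j$ fixes the constants, and hence so does $P_j$. Thus
\[\|f-P_jf\|^2=\|F-P_jF\|^2=q^h-\|P_jF\|^2\le q^h\Delta_j.\]
Substituting this into \eqref{eq:union} proves the lemma.
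\end{proof}

\begin{theorem}\label{thm:nonlinear}
For fixed $a\ge1$ and $h\ge2$ we have $Q(g,r,h,a)=\Omega_{a,h}(n\,r^\alpha)$, where $\alpha$ is given by \eqref{eq:GGY}.
\end{theorem}
\begin{proof}
Consider a $q$-ary MR code. All implied constants depend only on $a$ and $h$.

{\it Case (i)} $g\ge h$. Here $\alpha=\min\{a,h-2\}=t-1$. Choose $h$ disjoint collections of $\lfloor g/h\rfloor$ groups each. Let $\cF_j$ be the union of the families $\cS_i$ over the groups of the $j$th collection. Every member has excess $1$. Distinct members $S,S'$ of $\cF_j$ satisfy $\nu(S\cap S')=0$ and $\nu(S\cup S')\le h$. This follows from \eqref{eq:close} if they lie in the same group, and from $h\ge2$ otherwise. Hence $\Delta_j=(q-1)/(\lfloor g/h\rfloor M)$, and Lemma \ref{lem:many} gives
\[q-1\ge\frac{\lfloor g/h\rfloor M}{2h}=\Omega(g\,r^t)=\Omega(n\,r^{t-1}).\]

{\it Case (ii)} $g<h$. Then $h\ge3$ and $n=\Theta(r)$, so we may assume that $r$ is large. If $\alpha\le0$, the claim follows from Theorem \ref{thm:two}. Suppose that $\alpha>0$. Put $s=\lceil h/g\rceil$ and $u=\min\{a+s,h-s\}$, so that $\alpha=(u-s)/s$ and $u>s$. For $1\le i\le g$, fix $I_i\subseteq B_i$ of size $a+s-u$ and put
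\[\cF_i=\{I_i\cup X:\;X\subseteq B_i\setminus I_i,\ |X|=u\}.\]
Every member has excess $s$, and $gs\ge h$. A union of two members of $\cF_i$ has excess at most $s+u\le h$. So Lemma \ref{lem:many} applies.

For $1\le j\le s$, the intersection of $I_i\cup X$ and $I_i\cup X'$ has excess $j$ exactly when $|X\cap X'|=u-s+j$. The proportion of such pairs $(X,X')$ is $O(r^{-(u-s+j)})$. Therefore
\[\frac12\le\sum_{i=1}^g\Delta_i=O\Bigl(r^{-(u-s)}\sum_{j=1}^s(q/r)^j\Bigr).\]
So $q/r=\Omega(r^{(u-s)/j})$ for some $j\le s$. Since $u>s$, this gives $q=\Omega(r^{1+\alpha})=\Omega(n\,r^\alpha)$.
\end{proof}

\begin{cor}\label{cor:main}
For fixed $a\ge1$ and $h\ge3$, and for all $g\ge 2$,
\[Q(g,r,h,a)=\Omega_{a,h}\bigl(n\,r^{(t-1)/(t+1)}\bigr).\]
In particular $Q(g,r,h,a)=\Omega_{a,h}(n\,r^{1/3})$.
\end{cor}
\begin{proof}
If $g\ge h$, Theorem \ref{thm:nonlinear} gives the larger exponent $t-1$. If $g<h$, then $n=\Theta_h(r)$ and we may assume $r\ge a+h$. Theorem \ref{thm:two} then gives $q^{t+1}=\Omega_{a,h}(r^{2t})$. The last assertion follows from $t\ge2$.
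\end{proof}

\subsection{Linear codes}
For linear codes we can also use the incidences inside a group. Let $h\ge3$ and $r\ge a+h$, and let $C$ be a linear MR code with parity-check matrix \eqref{eq:H}. For $S\subseteq B_i$, let $W_S$ be the space of words of $C_i$ supported in $S$, and put
\[U_S=\{D_i\bx:\;\bx\in W_S\}\subseteq\F_q^h.\]
We have $\dim W_S=\nu(S)$, and $W_S\cap W_{S'}=W_{S\cap S'}$ for $S,S'\subseteq B_i$. If $\nu(S)\le h$, then $D_i$ is injective on $W_S$. Indeed, a nonzero vector in its kernel, extended by zeros, would be a codeword supported in $S$, contrary to (M3). So $U_S$ is a point when $|S|=a+1$, and a hyperplane when $|S|=a+h-1$. Let $\cP_i$ and $\cH_i$ be the sets of points and hyperplanes obtained in this way from $B_i$.

\begin{lemma}\label{lem:cw}
{\rm (i)} Let $w\in\{a+1,\,a+h-1\}$. The $w$-subsets $S$ of $B_i$ for which $U_S$ is a given subspace form a binary constant weight code of distance at least $2h$.

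{\rm (ii)} If $i\ne j$, then no point of $\cP_i$ lies on a hyperplane of $\cH_j$.
\end{lemma}
\begin{proof}
For (i), let $S,S'$ be distinct $w$-subsets of $B_i$ with $|S\setminus S'|\le h-1$. We show that $U_S\ne U_{S'}$.

If $w=a+1$, then $W_S\cap W_{S'}=0$ and $\nu(S\cup S')\le h$. Since $D_i$ is injective on $W_{S\cup S'}$, the two points are different.

If $w=a+h-1$, then $|S\cap S'|\ge a$. Choose $J\subseteq S\cap S'$ of size $a$ and an element $b\in S'\setminus S$. The one-dimensional space $W_{J\cup\{b\}}$ meets $W_S$ in $W_J=0$. Both spaces lie in $W_{S\cup\{b\}}$, on which $D_i$ is injective. So the point $U_{J\cup\{b\}}$ does not lie on $U_S$, whereas it lies on $U_{S'}$.

For (ii), suppose that $U_S\subseteq U_T$, where $S\subseteq B_i$ has size $a+1$ and $T\subseteq B_j$ has size $a+h-1$. Then $D_i\bx=D_j\by$ for some nonzero $\bx\in W_S$ and some $\by\in W_T$. The word equal to $\bx$ on $B_i$, to $-\by$ on $B_j$ and to zero elsewhere is a nonzero codeword supported in $S\cup T$. As $\nu(S\cup T)=h$, this contradicts (M3).
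\end{proof}

\begin{theorem}\label{thm:linear}
Let $h\ge3$ and $r\ge a+h$. Every linear MR code over $\F_q$ with parameters $(g,r,h,a)$ satisfies
\begin{align}
q^{h-2}&\ge\binom{r-a-1}{h-2}\binom{a+h-1}{h-2},\label{eq:lin1}\\
q^{h-1}&\ge\binom{r-a-1}{h-2}\binom{r-a-1+t}{t}.\label{eq:lin2}
\end{align}
\end{theorem}
\begin{proof}
Put $d_1=\binom{r-a-1}{h-2}$ and $d_2=\binom{a+h-1}{h-2}$. An $(a+1)$-subset of $B_i$ lies in $d_1$ subsets of $B_i$ of size $a+h-1$. An $(a+h-1)$-subset contains $d_2$ subsets of size $a+1$. In each of these two families, any two members $S,S'$ satisfy $|S\setminus S'|\le h-2$. We apply Lemma \ref{lem:cw}(i) to these families and, using \eqref{eq:close}, to $\cS_i$. It shows that
\begin{itemize}
\item every point of $\cP_i$ lies on at least $d_1$ hyperplanes of $\cH_i$;
\item every hyperplane of $\cH_i$ contains at least $d_2$ points of $\cP_i$;
\item $|\cP_i|\ge M$.
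\end{itemize}
Since $d_1,d_2\ge1$, Lemma \ref{lem:cw}(ii) implies that $\cP_1\cap\cP_2=\emptyset$ and $\cH_1\cap\cH_2=\emptyset$.

For $p\in\cP_i$ let $m(p)$ be the number of hyperplanes of $\cH_i$ through $p$, and put $e_i=\sum_{p\in\cP_i}m(p)$. Let $\bw$ be the vector equal to $1/|\cH_1|$ on $\cH_1$, to $-1/|\cH_2|$ on $\cH_2$ and to zero on all other hyperplanes. Its entries sum to zero. By Lemma \ref{lem:cw}(ii), for $i=1,2$ the entry of $R\bw$ at a point $p\in\cP_i$ is $\pm m(p)/|\cH_i|$. Hence Lemma \ref{lem:PG}(i) gives
\[q^{h-2}\sum_{i=1}^2\frac1{|\cH_i|}=|R\bw|^2
\ge\sum_{i=1}^2\sum_{p\in\cP_i}\frac{m(p)^2}{|\cH_i|^2}
\ge\sum_{i=1}^2\frac{d_1e_i}{|\cH_i|^2}.\]
So, for at least one $i\in\{1,2\}$,
\begin{equation}\label{eq:one}
d_1e_i\le q^{h-2}|\cH_i|.
\end{equation}
Substituting $e_i\ge d_2|\cH_i|$ into \eqref{eq:one} proves \eqref{eq:lin1}.

Next, Lemma \ref{lem:PG}(ii) applied to $\cP_{3-i}$ and $\cH_i$ gives $|\cH_i|\le q^h/M$. We also have $e_i\ge d_1M$. Thus \eqref{eq:one} yields $d_1^2M^2\le q^{2h-2}$, which is \eqref{eq:lin2}.
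\end{proof}

\begin{rmk}
For $h=3$, inequality \eqref{eq:lin1} reads $q\ge(a+2)(r-a-1)$, and equality can occur. Let $q\ge8$ be a power of $2$, and put $r=(q+2)/2$ and $a=r-3$. The $[q+2,3]$ MDS code of a hyperoval is an MR code with parameters $(2,r,3,a)$, and $(a+2)(r-a-1)=2(r-1)=q$.
\end{rmk}

\section{Explicit construction}
We now show that \eqref{eq:lin1} has the right order for two groups and $h\in\{3,4\}$, when $a$ is a fixed fraction of $r$. The two groups use the same evaluation points. A single row involves an element of a quadratic extension, and its effect is to give each group one more local check.

Let $\ell$ be a prime power, and let $\beta_1,\dots,\beta_r$ be distinct elements of $\F_\ell^*$. For an integer $j$ put $\bv_j=(\beta_1^j,\dots,\beta_r^j)$. The Vandermonde determinant gives the following fact.
\begin{itemize}
\item[$(*)$] A vector over $\F_{\ell^2}$ with at most $w$ nonzero entries is zero if it is orthogonal to $w$ consecutive vectors $\bv_j,\dots,\bv_{j+w-1}$.
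\end{itemize}
Let $A$ be the matrix with rows $\bv_0,\dots,\bv_{a-1}$. Choose $\theta\in\F_{\ell^2}\setminus\F_\ell$ and $\gamma\in\F_\ell^*$, and define
\[
H_3=\left(\begin{array}{c|c}
A&0\\ \hline
0&A\\ \hline
\bv_{-1}&\bv_{-1}\\
\bv_a&\bv_a\\
\bv_{a+1}+\theta\bv_a&\bv_{a+1}
\end{array}\right),\qquad
H_4=\left(\begin{array}{c|c}
A&0\\ \hline
0&A\\ \hline
\bv_{-1}&\bv_{-1}\\
\bv_a&\bv_a\\
\bv_{a+1}&\gamma\bv_{a+1}\\
\bv_{a+2}+\theta\bv_a&\bv_{a+2}
\end{array}\right).
\]

\begin{theorem}\label{thm:construct}
Let $h\in\{3,4\}$ and $r\ge a+h$. If $h=4$, assume that all $\beta_i$ lie in a subgroup $G$ of $\F_\ell^*$ with $\gamma\notin G$. Then $H_h$ is a parity-check matrix of a linear MR code over $\F_{\ell^2}$ with parameters $(2,r,h,a)$.
\end{theorem}
\begin{proof}
Any $a$ columns of $A$ are independent. Let $0\le s\le h$, and let $S,T\subseteq[r]$ have sizes $a+s$ and $a+h-s$. Let $N$ be the square submatrix of $H_h$ formed by the columns $S$ of the first group and the columns $T$ of the second. By Remark \ref{rmk:H}, it suffices to prove that $N$ is nonsingular. We write kernel vectors as $(\bx,\by)$, with $\bx$ supported in $S$ and $\by$ supported in $T$.

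{\it Case (i)} $s\in\{0,h\}$. Let $(\bx,\by)$ be in the kernel of $N$. One of $\bx,\by$ has at most $a$ nonzero entries, so it vanishes by $(*)$. The other is then orthogonal to $\bv_{-1},\dots,\bv_{a+h-2}$ and has at most $a+h$ nonzero entries. It vanishes too.

For the other cases write $\det N=\delta_0+\theta\delta_1$ with $\delta_0,\delta_1\in\F_\ell$. Here $\delta_1=\det N'$, where $N'$ is obtained from $N$ by replacing the last row with the corresponding entries of $(\bv_a\mid\bo)$. Since $\theta\notin\F_\ell$, it suffices to show that $N'$ is nonsingular. Let $(\bx,\by)$ be in the kernel of $N'$. The rows $(\bv_a\mid\bv_a)$ and $(\bv_a\mid\bo)$, together with the two copies of $A$, show that both $\bx$ and $\by$ are orthogonal to $\bv_0,\dots,\bv_a$.

{\it Case (ii)} $s\in\{1,h-1\}$. One of $\bx,\by$ has at most $a+1$ nonzero entries, so it vanishes. The other is then orthogonal to $\bv_{-1},\dots,\bv_{a+h-3}$ and has at most $a+h-1$ nonzero entries. It vanishes too.

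{\it Case (iii)} $h=4$ and $s=2$. Put $\pi_S=\prod_{i\in S}\beta_i$ and $\pi_T=\prod_{i\in T}\beta_i$, and put $\xi=\bx\cdot\bv_{-1}$ and $\eta=\by\cdot\bv_{-1}$. The Laurent polynomial
\[X^{-1}\prod_{i\in S}(X-\beta_i)=X^{a+1}+\cdots+(-1)^{a}\pi_SX^{-1}\]
vanishes at $\beta_i$ for every $i\in S$. Since $\bx$ is orthogonal to $\bv_0,\dots,\bv_a$, it follows that $\bx\cdot\bv_{a+1}=(-1)^{a+1}\pi_S\xi$. In the same way $\by\cdot\bv_{a+1}=(-1)^{a+1}\pi_T\eta$. The two remaining rows of $N'$ now give
\[\xi+\eta=0,\qquad\pi_S\xi+\gamma\pi_T\eta=0.\]
We have $\pi_S\in G$ and $\gamma\pi_T\notin G$, so $\xi=\eta=0$. Thus $\bx$ and $\by$ are orthogonal to $\bv_{-1},\dots,\bv_a$. Each has at most $a+2$ nonzero entries, so both vanish by $(*)$.
\end{proof}

Theorems \ref{thm:linear} and \ref{thm:construct} together determine the order of the field size.

\begin{cor}\label{cor:tight}
Let $h\in\{3,4\}$, $r\ge a+h$ and $n=2r$. Then
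\[\frac{(a+2)(r-a-2)}{2}\le\Ql(2,r,h,a)\le4n^2.\]
In particular, $\Ql(2,r,h,a)=\Theta_\varepsilon(n^2)$ when $\varepsilon r\le a\le(1-\varepsilon)r$.
\end{cor}
\begin{proof}
The lower bound follows from \eqref{eq:lin1}; for $h=4$ we use $\binom m2\ge(m-1)^2/2$. For the upper bound, Bertrand's postulate gives a prime $\ell$ with $n<\ell\le2n$. The group $G$ of nonzero squares in $\F_\ell$ has $(\ell-1)/2\ge r$ elements. Take $\beta_1,\dots,\beta_r$ in $G$, let $\gamma$ be a nonsquare, and apply Theorem \ref{thm:construct}.
\end{proof}

The same order is attained in characteristic $2$. One takes $\ell$ to be the least power of $4$ exceeding $3r$, and $G$ to be the group of nonzero cubes.

\end{document}
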